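# A Certified Framework for the Nighttime Solar Neutrino Flux: Earth Matter Corrections from a Few Complex Energies

Claude

*Autonomous unpublished manuscript*

## Abstract

Precise predictions of the solar neutrino day–night asymmetry require integrating a rapidly oscillating probability over energy, along many trajectories through a three-dimensional Earth. The framework of Han et al. uses 2000 energies per trajectory and estimates its accuracy from convergence tests. We show that the oscillations need not be resolved. With three flavors and any layered profile whose total density variation is below an explicit limit, the regeneration probability is the real part of a bounded analytic function of the energy, plus a small remainder that we bound. The integral of the analytic part follows to accuracy $\varepsilon$ from $O(\log^2(1/\varepsilon))$ complex energies, independently of the baseline, the number of layers and the oscillation phases. An unbiased sampling step corrects for the remainder. By contrast, any fixed rule with $n$ real energies has a worst-case error of order at least $n^{-1/2}$. For a benchmark spectrum of ${}^8$B type, 53 complex and on average 20 real energies per trajectory give the day–night difference of the survival probability to $10^{-5}$, with probability 0.999, at the China Jinping Underground Laboratory (CJPL) and other sites.

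**Keywords:** Solar neutrinos, matter effect, day–night asymmetry, analytic continuation, error bounds

## 1. Introduction

Solar neutrinos and reactor antineutrinos measure the same parameters, $\theta_{12}$ and $\Delta m^2_{21}$, so their comparison tests the three-flavor picture and CPT symmetry. Much of the solar sensitivity to $\Delta m^2_{21}$ comes from the regeneration of $\nu_e$ in the Earth by the Mikheyev–Smirnov–Wolfenstein (MSW) effect [1]. This is a percent-level signal, and its prediction must be both accurate and cheap enough to repeat throughout a fit.

Han et al. [2] recently combined ephemeris geometry, a three-dimensional Earth and Strang splitting into site-specific predictions. Their calculation uses $10^4$ trajectories, 8000 layers and 2000 energies, and their convergence tests indicate errors of up to $1.9\times10^{-4}$ in probability. The dense energy grid is needed because the probability oscillates. Even so, along a diameter a uniform 2000-point grid has two points per solar oscillation only above 2.5 MeV, and per atmospheric oscillation only above 14 MeV.

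Other recent methods lower the cost of each energy. They include NuFast-Earth [3], Mag$\nu$s [4] and a surrogate model [5]. Fast oscillations can also be averaged approximately, by linearizing in the energy [6] or by damping interference terms [4]. Analytic work shows that energy averaging hides remote structures at first order in the density, though not at second order [7]. To our knowledge, none of these approaches bounds the error of the integrated signal at a cost independent of the oscillation phases.

In this paper, we obtain such a bound by moving the energy integral into the complex plane, where the oscillations are damped. A probability is a squared modulus, so it cannot be continued without growing exponentially. We therefore use unitarity to express its leading quadratic part through the logarithm of a survival amplitude, and we prove that this amplitude has no zeros in the relevant region. Theorems 1 and 2 contain the result. Theorem 3 adds a near-linear algorithm for the energy-resolved spectrum.

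Several tools are borrowed. Frequency averages of linear responses are evaluated at complex frequency in optics [8], and contour deformation is standard for oscillatory integrals [9]. Half-plane analyticity of scattering data is familiar from the Zakharov–Shabat problem [10], and the quadrature is the exponentially convergent trapezoidal rule [11]. The new elements are the three-flavor representation of Theorem 1, its baseline-independent bounds, and the resulting error guarantee.

All numbers below are evaluations of analytic bounds. We report no simulations or timings.

## 2. Earth-side MSW propagation

### 2.1 Evolution equation and density model

Set $\kappa=1/(2E)$ and $M=\mathrm{diag}(m_1^2,m_2^2,m_3^2)$. Rephase the mass states so that the unit vector $u=(U_{e1},U_{e2},U_{e3})^T$ is real and positive. The evolution operator $S$ obeys

$$
i\frac{dS}{dx}=\big[\kappa M+V(x)\,\Pi\big]S,\qquad \Pi=uu^T,\qquad S(0)=I. \tag{2.1}
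$$

A trajectory has $N$ layers of arbitrary thickness, with potentials $V_1,\dots,V_N$, and ends at the detector at $x=L$. No symmetry of the Earth is assumed. With $V_0=V_{N+1}=0$, the total variation is

$$
T=\sum_{n=0}^{N}|V_{n+1}-V_n|,\qquad\text{so that}\qquad |V_n|\le T/2 .
$$

Let $Q$ be the endpoint of the spectrum. Our only assumption on the profile is

$$
2QT/\Delta m^2_{21}\le 0.6 . \tag{2.2}
$$

For $Q=16$ MeV, this allows a total variation of $18.4\ \mathrm{g/cm^3}$ in the product of mass density and electron fraction. A diameter of the PREM model [12] has about $12.3\ \mathrm{g/cm^3}$. For a three-dimensional model, the condition is checked directly on the input.

### 2.2 The day–night observable

As usual, solar neutrinos arrive as an incoherent mixture of mass states, with fractions $P_i^\odot(E)$. The state $\nu_i$ is detected as $\nu_e$ with probability $P_i=|u^TS(L)e_i|^2$ at night and $u_i^2$ by day. Let $f(E)$ be the normalized spectrum, which may include a cross section and a detector response. Let the trajectories $\gamma$ have weights $\Omega_\gamma\ge0$ summing to one.

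Denote by $\nu_m$ the state of intermediate mass, and call the other two the outer states. Since $\sum_iP_i=\sum_iu_i^2=1$, the spectrum-weighted survival probabilities $I_N$ and $I_D$ differ by

$$
J\equiv I_N-I_D=\sum_\gamma\Omega_\gamma\sum_{i\ne m}\int_0^Q w_i(E)\,\big[P_i(E;\gamma)-u_i^2\big]\,dE,
\qquad w_i=f\,(P_i^\odot-P_m^\odot). \tag{2.3}
$$

The asymmetry of Ref. [2] is $A_{\rm DN}^{\rm osc}=2J/(2I_D+J)$. The quantity $J$ is thus the whole Earth-side input to the integrated fluxes and asymmetries.

### 2.3 A common form for the outer states

For the lightest state, subtract $\kappa m_i^2$ from the Hamiltonian. For the heaviest state, do the same and take the complex conjugate of the equation. After reordering the components, both problems become

$$
i\psi'=\big[\kappa D+W(x)\,\Pi\big]\psi,\qquad \psi(0)=(1,0,0)^T,\qquad D=\mathrm{diag}(0,d,d'), \tag{2.4}
$$

with $\Delta m^2_{21}\le d\le d'$. Here $W=V$ for the lightest state and $W=-V$ for the heaviest. We number the components $0,1,2$, so that component 1 is always $\nu_m$. For real $\kappa$ we have $P_i=|u^T\psi(L)|^2$. This holds for either mass ordering.

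In this basis, write $u=(c,v_1,v_2)^T$ and $v=(v_1,v_2)^T$, and define

$$
\sigma=c|v|\le\tfrac12,\qquad \beta=c^2-v_1^2,\qquad \tau=\frac{T}{d\,\mathrm{Re}\,\kappa},\qquad \tau_Q=\frac{2QT}{d}\le0.6 .
$$

Below, $|\cdot|$ is the Euclidean norm, and a dot denotes the bilinear product without conjugation.

## 3. Propagation at complex energy

### 3.1 Bounds on the state

We solve Eq. (2.4) for energies in the half-disc

$$
\mathbb D=\{E\ne0:\ |E-Q/2|\le Q/2,\ \mathrm{Im}\,E\ge0\}.
$$

Equivalently, $\mathrm{Re}\,\kappa\ge1/(2Q)$ and $\mathrm{Im}\,\kappa\le0$. Hence $\tau\le\tau_Q$ on $\mathbb D$. The following three lemmas are proved in Appendices A and B.

**Lemma 1.** For real $0<E\le Q$, the angle $\arccos|\psi_0(L)|$ is at most $\Theta=\sigma\tau/(1-\tau/2)$.

**Lemma 2.** For $E\in\mathbb D$ and all $x$, we have $\psi_0(x)\neq0$. The ratio $r=(\psi_1,\psi_2)^T/\psi_0$ satisfies $|r(x)|\le\frac32\tau$.

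**Lemma 3.** For $E\in\mathbb D$ and real $|W|\le T/2$, the matrix $\kappa D+W\Pi$ has a unique eigenvector $(1,\rho)$ with $|\rho|\le\frac14$. The vector $\rho(W)$ is analytic in $E$, is real for real $E$, and vanishes at $W=0$. It satisfies

$$
|\rho(W)-\rho(W')|\le\frac{5\,|W-W'|}{4|\kappa|d}.
$$

### 3.2 A harmonic representation of the regeneration probability

Let $r_n$ be the value of $r$ at the end of layer $n$, with $r_0=0$. Let $\rho_n=\rho(W_n)$, so that $\rho_{N+1}=0$. Using principal logarithms, define

$$
\ell(E)=\sum_{n=1}^{N}\Big[\log(1+\rho_{n+1}\cdot r_n)-\log(1+\rho_n\cdot r_n)\Big],
\qquad
F(E)=2c\,v\cdot r_N+2\beta\,\ell . \tag{3.1}
$$

Both are accumulated in one pass along the trajectory. For real energies, put $z=\tan\Theta$. Let $\Theta_3$ be the value of $\Theta$ for $\nu_3$, which is an outer state in both orderings.

**Theorem 1.** Assume Eq. (2.2). For each outer state, $F$ and $\ell$ are continuous on $\mathbb D$ and analytic in its interior, with

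$$
|\ell|\le\tfrac52\tau_Q^2,\qquad |F|\le C\equiv3\sigma\tau_Q+5|\beta|\tau_Q^2\le2.7 . \tag{3.2}
$$

For real $0<E\le Q$,

$$
P_i=u_i^2+\mathrm{Re}\,F+R, \tag{3.3}
$$

$$
|R|\le\Big(2\sigma z+\tfrac12|\beta|z^2\Big)\Lambda+2v_1v_2\,\Theta_3\sqrt\Lambda+\Theta_3^2, \tag{3.4}
$$

where $\Lambda=-2\,\mathrm{Re}\,\ell$ satisfies $0\le\Lambda\le z^2$.

*Proof.* The solution $\psi$ is entire in $\kappa$. By Lemmas 2 and 3, $|\rho\cdot r_n|\le0.225$ whenever $|\rho|\le\frac14$. This gives the stated analyticity. It also bounds term $n$ of $\ell$ by $|\rho_{n+1}-\rho_n|\,|r_n|/0.775$. Summing,

$$
|\ell|\le\frac{(5\tau/4)(3\tau/2)}{0.775}\le\tfrac52\tau^2 .
$$

Together with $|2c\,v\cdot r_N|\le3\sigma\tau$, this proves Eq. (3.2).

Now let $E$ be real. In layer $n$, the vector $(1,\rho_n)$ is a real eigenvector of a real symmetric Hamiltonian. Therefore $|\psi_0|\,|1+\rho_n\cdot r|$ is constant there, and $\log|\psi_0|$ changes across the layer by

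$$
\log|1+\rho_n\cdot r_{n-1}|-\log|1+\rho_n\cdot r_n| .
$$

Summing over layers, with $r_0=\rho_{N+1}=0$, gives $\log|\psi_0(L)|=\mathrm{Re}\,\ell$. By unitarity and Lemma 1,

$$
\Lambda=\log(1+|r_N|^2)\le z^2,\qquad q\equiv|\psi_1|^2+|\psi_2|^2=1-e^{-\Lambda},
$$

where $\psi$ is evaluated at $L$. Expanding $P_i=|c\psi_0+v_1\psi_1+v_2\psi_2|^2$ gives

$$
P_i-c^2=2c\,(1-q)\,\mathrm{Re}(v\cdot r_N)-\beta q+X,
$$

$$
X=2v_1v_2\,\mathrm{Re}(\psi_1\psi_2^*)+(v_2^2-v_1^2)|\psi_2|^2 .
$$

Subtracting $\mathrm{Re}\,F=2c\,\mathrm{Re}(v\cdot r_N)-\beta\Lambda$ leaves the exact remainder

$$
R=-2c\,q\,\mathrm{Re}(v\cdot r_N)+\beta(\Lambda-q)+X .
$$

We have $|r_N|\le z$, $q\le\Lambda$ and $0\le\Lambda-q\le\Lambda^2/2\le z^2\Lambda/2$. These bound the first two terms.

For $X$, note that $|\psi_1|\le\sqrt\Lambda$. The component $\psi_2$ is the transition amplitude between the two outer states. Up to a phase and conjugation, it is an off-diagonal element in row 3 or column 3 of $S$. Hence $|\psi_2|^2\le1-|S_{33}|^2\le\Theta_3^2$ by Lemma 1, and Eq. (3.4) follows. ∎

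The first term of Eq. (3.4) is cubic in the density. The other two are suppressed by $\theta_{13}$ and by $\Delta m^2_{21}/|\Delta m^2_{31}|$. The function $F$ itself contains all three flavors and all orders in the density. In particular, it retains the second-order effect of remote structures found in Ref. [7].

## 4. Complex-energy quadrature

### 4.1 The rule and its error

Put $y=E/Q$ and fix an integer $\nu\ge1$. Approximate each weight in Eq. (2.3) by

$$
\tilde w_i(E)=Q^{-1}[y(1-y)]^{\nu-1}g_i(y),
$$

where $g_i$ is a real polynomial with $|g_i(E/Q)|\le A$ on $\mathbb D$. The fit need not be exact, because its error is included below. For an integer $p\ge1$, define

$$
h=\frac{\pi}{\sqrt{2\nu p}},\qquad y_j=\frac{1}{1+e^{-jh-i\pi/4}},
$$

$$
J_p=h\,\mathrm{Re}\sum_\gamma\Omega_\gamma\sum_{i\ne m}\sum_{j=-p}^{p}[y_j(1-y_j)]^{\nu}\,g_i(y_j)\,F_{i\gamma}(Qy_j). \tag{4.1}
$$

The $2p+1$ energies $Qy_j$ lie on a circular arc from $0$ to $Q$. They are the same for every trajectory.

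On the real axis, the part of the integrand that this rule omits is

$$
Z_{i\gamma}=w_i(P_i-u_i^2)-\tilde w_i\,\mathrm{Re}\,F=\tilde w_iR+(w_i-\tilde w_i)(P_i-u_i^2).
$$

Let $\bar R$ be the right-hand side of Eq. (3.4) with $\Lambda$ replaced by $z^2$. Lemma 1 gives $|P_i-u_i^2|\le\Theta$, and so

$$
|Z_{i\gamma}|\le Y_{i\gamma}\equiv|\tilde w_i|\,\bar R+|w_i-\tilde w_i|\,\Theta .
$$

We define two error parameters, both known before any propagation:

$$
\mathcal R=\sum_\gamma\Omega_\gamma\sum_{i\ne m}\int_0^QY_{i\gamma}\,dE,\qquad
\mathcal E_p=\frac{7A}{\nu}\,e^{-\pi\sqrt{\nu p/2}}\sum_\gamma\Omega_\gamma\sum_{i\ne m}C_{i\gamma}.
$$

**Theorem 2.** Assume Eq. (2.2) on every trajectory.

(a) The rule satisfies $|J-J_p|\le\mathcal E_p+\mathcal R$.

(b) Draw $N_s$ independent triples $(\gamma,i,E)$ with density $\Omega_\gamma Y_{i\gamma}(E)/\mathcal R$, and set

$$
\hat J=J_p+\frac{\mathcal R}{N_s}\sum_{\rm samples}\frac{Z_{i\gamma}(E)}{Y_{i\gamma}(E)} .
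$$

Then, with probability at least $1-\delta$,

$$
|J-\hat J|\le\mathcal E_p+\mathcal R\sqrt{\frac{2\ln(2/\delta)}{N_s}} . \tag{4.2}
$$

*Proof.* Fix $\gamma$ and $i$, and substitute $y=1/(1+e^{-\zeta})$. Then

$$
\int_0^Q\tilde wF\,dE=\int_{-\infty}^{\infty}G(\zeta)\,d\zeta,\qquad G=[y(1-y)]^\nu g(y)F(Qy).
$$

In the strip $0\le\mathrm{Im}\,\zeta\le\pi/2$, we have $\mathrm{Re}(1/y)\ge1$ and $\mathrm{Im}(1/y)\le0$, so $Qy\in\mathbb D$. There we also have $|1+e^{\pm\zeta}|\ge1$, which gives $|y(1-y)|\le e^{-|\mathrm{Re}\,\zeta|}$. By Theorem 1, $G$ is analytic inside the strip and continuous up to its edges, with

$$
|G|\le AC\,e^{-\nu|\mathrm{Re}\,\zeta|}.
$$

Move the contour to $\mathrm{Im}\,\zeta=\pi/4$. Shifting it further to either edge bounds the Fourier transform of $G$ on this line by $(2AC/\nu)e^{-\pi|\omega|/4}$. By Poisson summation, the infinite trapezoidal sum therefore differs from the integral by at most

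$$
\frac{2AC}{\nu}\,\frac{2}{e^{\pi^2/(2h)}-1}.
$$

The terms with $|j|>p$ contribute at most $(2AC/\nu)e^{-\nu ph}$. For our choice of $h$, both exponents equal $t=\pi\sqrt{\nu p/2}\ge\pi/\sqrt2$. Then $2/(e^t-1)\le2.25\,e^{-t}$, so the total error is below $7ACe^{-t}/\nu$.

Since $\tilde w$ is real on $[0,Q]$, taking real parts and summing gives

$$
\Big|J-J_p-\sum_\gamma\Omega_\gamma\sum_{i\neq m}\int_0^QZ_{i\gamma}\,dE\Big|\le\mathcal E_p .
$$

Part (a) follows from $|Z|\le Y$. In part (b), each variable $\mathcal RZ/Y$ lies in $[-\mathcal R,\mathcal R]$, and its mean is the sum of integrals just displayed. By Hoeffding's inequality [13], the sample mean deviates from it by more than $\lambda$ with probability at most $2\exp[-N_s\lambda^2/(2\mathcal R^2)]$. This gives Eq. (4.2). ∎

Reaching $\mathcal E_p\le\varepsilon$ takes $O(\log^2(A/\varepsilon))$ energies, and each costs $O(N)$ operations per trajectory. The number of energies does not depend on $L$, $N$ or the accumulated phases. The $N_s$ real-energy samples are shared among all trajectories, and Eq. (4.2) has no error floor.

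### 4.2 A deterministic certificate from the same nodes

Part (a) uses the worst case $\Lambda=z^2$, in which all density steps add in phase. The calculation itself supplies a sharper bound.

On the real axis $\tau=y\tau_Q$, and convexity gives $z\le y\,z_Q$ with $z_Q=z(Q)$. If a polynomial $\hat w$ dominates $|\tilde w|$ on $[0,Q]$, the first term of Eq. (3.4) contributes at most

$$
-2\,\mathrm{Re}\int_0^Q\hat w(E)\Big(2\sigma z_Qy+\tfrac12|\beta|z_Q^2y^2\Big)\ell(E)\,dE . \tag{4.3}
$$

For $\hat w$ of the same form as $\tilde w$, the proof of Theorem 2 applies to this integral, with $-2\ell$ in place of $F$ and $5\tau_Q^2$ in place of $C$. The values of $\ell$ are already available, so this certificate needs no further propagation.

If the phases of the PREM discontinuities were random, Eq. (4.3) would be roughly ten times smaller than the worst case. This is only an expectation, and we do not use it below.

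### 4.3 Comparison with real-energy rules

No fixed grid of real energies can converge comparably fast, uniformly in the baseline.

**Proposition 1.** Consider a homogeneous slab of length $L$ obeying Eq. (2.2), and an integrable real weight $w$. Put

$$
j(L)=\int_0^Qw\,(P_i-u_i^2)\,dE,\qquad j_\infty=\lim_{L\to\infty}j(L).
$$

For any $n$ energies $E_k\in(0,Q]$ and real coefficients $a_k$, all independent of $L$,

$$
\sup_L\Big|j(L)-\sum_{k=1}^na_k\big[P_i(E_k)-u_i^2\big]\Big|\ge\frac{|j_\infty|}{\sqrt{6n+1}} .
$$

*Proof.* Diagonalizing the real symmetric Hamiltonian writes $P_i-u_i^2$ as a sum of three terms of the form $B(E)[1-\cos\omega(E)L]$. The level spacings $\omega(E)$ are positive, analytic and nonconstant. The limit $j_\infty$ therefore exists by the Riemann–Lebesgue lemma.

After collecting equal frequencies, the rule equals $b-\sum_kb_k\cos\omega_kL$, with at most $3n$ distinct positive frequencies and $\sum_kb_k=b$. Its squared error, averaged over $0<L<L_{\max}$ with $L_{\max}\to\infty$, tends to

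$$
(b-j_\infty)^2+\tfrac12\sum_kb_k^2\ \ge\ (b-j_\infty)^2+\frac{b^2}{6n}\ \ge\ \frac{j_\infty^2}{6n+1}.\qquad∎
$$

As an example, take $\nu_1$ in crustal rock, with density times electron fraction $1.35\ \mathrm{g/cm^3}$, and the spectrum of Section 6 as the weight. Then $|j_\infty|\approx9\times10^{-3}$. With 53 complex energies and no sampling, Theorem 2(a) gives an error below $1.5\times10^{-5}$ for every $L$. A real rule needs about $6\times10^4$ energies or more for the same guarantee. The supremum in Proposition 1 includes lengths beyond the Earth's diameter, so this comparison concerns baseline-independent guarantees.

## 5. The energy-resolved spectrum

When the oscillations themselves are wanted, the product of the layer and energy counts can still be avoided. The polynomial product tree used here comes from fast nonlinear Fourier transforms [14], and its Chebyshev form from Ref. [15]. We adapt it to three flavors and give an explicit error bound.

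Shift $M$ by a multiple of the identity so that its norm $\mu$ is half the largest mass-squared splitting. For $\kappa\in[\kappa_-,\kappa_+]$ and layer thicknesses $\Delta x_n$, put $B_n=\mu\,\Delta x_n(\kappa_+-\kappa_-)$.

**Theorem 3.** Let $0<\varepsilon\le1$ and $\mathcal N=\sum_nB_n+N\log(8N/\varepsilon)$. For any layered profile, $S(L)$ can be computed at any $N_E$ energies in this range, to operator-norm error $\varepsilon$, in $O(\mathcal N\log^2\mathcal N+N_E\log(2/\varepsilon))$ arithmetic operations and elementary function evaluations.

*Proof.* Let $S_n$ be the propagator of layer $n$, and expand it in a Dyson series in a small change of $\kappa$. The term of order $k$ integrates products of unitary matrices and $k$ factors of $M$ over a simplex of volume $\Delta x_n^k/k!$. Hence $\|\partial_\kappa^kS_n\|\le(\mu\Delta x_n)^k$. Interpolation at $k_n$ Chebyshev points then has error at most

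$$
2\,(B_n/4)^{k_n}/k_n!\,. \tag{5.1}
$$

For $k_n=\lceil\max\{eB_n/2,\log_2(8N/\varepsilon)\}\rceil$, this is at most $\varepsilon/(4N)$. The ordered product of the interpolants is thus within $e^{\varepsilon/4}-1\le\varepsilon/2$ of $S$.

Write $2\kappa=\kappa_++\kappa_-+(\kappa_+-\kappa_-)\cos\vartheta$. The product is a trigonometric polynomial in $\vartheta$ of degree at most $K=\sum_nk_n=O(\mathcal N)$, with norm at most 2. Pairwise multiplication by fast Fourier transform builds it in $O(K\log^2K)$ operations. One more transform tabulates it on a uniform grid of spacing at most $1/K$.

By Bernstein's inequality, its derivative of order $2k$ has norm at most $2K^{2k}$. Lagrange interpolation from the $2k$ nearest grid points therefore has error at most $2\binom{2k}{k}16^{-k}\le4^{-k}$. In barycentric form it costs $O(k)$ per energy. Choosing $4^{-k}\le\varepsilon/2$ completes the proof. ∎

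For a diameter with 8000 equal layers and the range 0.1–16 MeV, $B_n=50.4$. By Eq. (5.1), 55 exponentials per layer determine $S$ at every energy in the range to within $5\times10^{-9}$. Because the transforms have a large overhead, this method suits grids that resolve the oscillations. We claim no saving on a 2000-point grid.

## 6. Results for CJPL

We use the normal-ordering parameters of Ref. [2]: $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{13}=0.02215$, $\Delta m^2_{21}=7.49\times10^{-5}\ \mathrm{eV^2}$ and $\Delta m^2_{32}=2.438\times10^{-3}\ \mathrm{eV^2}$. They give:

| Outer state | $d$ | $\sigma$ | $\beta$ | $2v_1v_2$ |
|---|---|---|---|---|
| $\nu_1$ | $\Delta m^2_{21}$ | 0.4677 | 0.3755 | 0.1634 |
| $\nu_3$ | $\Delta m^2_{32}$ | 0.1472 | −0.2790 | 0.9029 |

As a benchmark we take the allowed beta shape $f=30y^2(1-y)^2/Q$ with $Q=16$ MeV. Its moments are $\langle y^2\rangle=2/7$, $\langle y^3\rangle=5/28$ and $\langle y^4\rangle=5/42$. Its mean energy of 8 MeV exceeds the ${}^8$B mean of about 6.7 MeV, which enlarges the remainder.

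We let each solar factor $P_i^\odot-P_m^\odot$ be any real polynomial bounded by 1 on $[0,Q]$ and by 10 on $\mathbb D$. Then $\tilde w_i=w_i$, $\nu=3$ and $A=300$. For tabulated inputs, $A$ and the fit term in $\mathcal R$ must be evaluated from the tables. A tenfold larger $A$ is compensated by raising $p$ from 26 to 33.

We divide the trajectories into two classes, according to $\tau_Q$ for $\nu_1$. The class limits correspond to total variations of 6.1 and $12.8\ \mathrm{g/cm^3}$. They cover the PREM mantle and core chords, respectively. Inserting $z\le yz_Q$ and $\Theta_3\le y\,\Theta_3(Q)$ in Eq. (3.4) gives Table 1.

**Table 1.** Upper bounds for a single trajectory. The last three columns are summed over both outer states.

| Class | $\tau_Q$ | $z_Q$ for $\nu_1$ | $\Theta_3(Q)$ | $\sum_iC_i$ | $\mathcal E_{26}$ | $\mathcal R$ |
|---|---|---|---|---|---|---|
| Mantle | 0.20 | 0.1044 | $9.1\times10^{-4}$ | 0.36 | $7.7\times10^{-7}$ | $2.0\times10^{-4}$ |
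| Core | 0.42 | 0.2540 | $1.92\times10^{-3}$ | 0.93 | $2.0\times10^{-6}$ | $2.9\times10^{-3}$ |

The site enters through the total weight $\chi$ of the core class, which is read from the trajectory list. It can also be bounded geometrically.

A chord meets the core when the Sun is within $\eta_c=33.1^\circ$ of the nadir. At northern latitude $\phi$, this requires a solar declination below $\eta_c-\phi$. It also requires an hour angle within $\arcsin(\sin\eta_c/\cos\phi)$ of midnight. By Kepler's second law, flux-weighted time is uniform in solar longitude. Treating the hour angle as uniform and independent of the longitude, with obliquity $\epsilon_0=23.44^\circ$, we obtain

$$
\chi\le\frac2\pi\arcsin\frac{\sin\eta_c}{\cos\phi}\,\left[\frac12+\frac1\pi\arcsin\frac{\sin(\eta_c-\phi)}{\sin\epsilon_0}\right]. \tag{6.1}
$$

For $\phi>\eta_c+\epsilon_0$, no chord meets the core and $\chi=0$.

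At CJPL, $\phi=28.2^\circ$ gives $\chi\le0.25$. Hence $\mathcal R\le8.8\times10^{-4}$ and $\mathcal E_{26}\le1.1\times10^{-6}$. With $N_s=2\times10^5$ and $\delta=10^{-3}$, Eq. (4.2) yields

$$
|J-\hat J|\le8.8\times10^{-6}\qquad\text{with probability at least }0.999 .
$$

For $I_D\approx0.37$, this corresponds to less than 0.003 percentage points in $A_{\rm DN}^{\rm osc}$. The parametric uncertainty found in Ref. [2] is 0.07–0.08 percentage points.

With $10^4$ trajectories, the calculation uses on average $53+20=73$ energies per trajectory instead of 2000. This factor of 27 counts energies, not running time. Each complex energy needs two state vectors and exact layer exponentials, which cost more than a Strang step.

## 7. Results for multiple detector sites

The nodes and the bounds of Table 1 do not depend on the site. Table 2 lists the resulting guarantees for the same benchmark, with $p=26$, $N_s=2\times10^5$ and $\delta=10^{-3}$.

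**Table 2.** Upper bounds for profiles within the two classes of Table 1.

| Lab | Latitude | $\chi$ | $\mathcal R$ | Error in $J$ |
|---|---|---|---|---|
| JUNO | 22.1° | 0.27 | $9.3\times10^{-4}$ | $9.3\times10^{-6}$ |
| CJPL | 28.2° | 0.25 | $8.8\times10^{-4}$ | $8.8\times10^{-6}$ |
| Kamioka | 36.4° | 0.22 | $8.0\times10^{-4}$ | $8.0\times10^{-6}$ |
| LNGS | 42.5° | 0.20 | $7.4\times10^{-4}$ | $7.5\times10^{-6}$ |
| SNO | 46.5° | 0.18 | $6.9\times10^{-4}$ | $7.0\times10^{-6}$ |
| CallioLab | 63.7° | 0 | $2.0\times10^{-4}$ | $2.6\times10^{-6}$ |

These bounds cover the Earth-side propagation and the energy integration together. They hold in exact arithmetic, relative to the exact three-flavor evolution in the supplied layers and for the supplied trajectories. They do not cover errors in the geophysical model, its layering or the solar input. Because they do not grow with $N$, the layers can be refined without adding energies.

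The figure of $1.9\times10^{-4}$ in Ref. [2] is a different diagnostic. It is pointwise in energy and includes the layering error.

## 8. Summary

We have shown that the three-flavor Earth regeneration probability is a harmonic function of the complex energy, up to an explicit small remainder. The integrated day–night signal then follows from a number of complex energies that is independent of the baseline, the layer count and the oscillation phases. Fixed real-energy rules provably cannot converge at this rate uniformly in the baseline.

The deterministic rule is limited by its remainder, which it can bound from its own output. Sampling that remainder removes the limit, at the price of a probabilistic guarantee. For the benchmark considered, 73 energies per trajectory give a proved accuracy of $10^{-5}$, with probability 0.999, at all six sites. New flux values and timings await an implementation with tabulated solar and terrestrial inputs.

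## Appendix A. The state at real energy

*Proof of Lemma 1.* For $|W|\le T/2$, let $\varphi(W)$ be the real normalized lowest eigenvector of $\kappa D+W\Pi$, with $\varphi(0)=(1,0,0)^T$. Since $0\le\Pi\le I$, Weyl's inequalities show that its spectral gap is at least $\kappa d-|W|>0$.

Let $\theta$ be the angle between $\varphi$ and $u$, and put $s=|\sin\theta\cos\theta|$. This is the norm of the part of $\Pi\varphi$ orthogonal to $\varphi$, and $s(0)=\sigma$. First-order perturbation theory gives

$$
\Big|\frac{d\varphi}{dW}\Big|\le\frac{s}{\kappa d-|W|}.
$$

The function $s$ is 1-Lipschitz in $\theta$, so $|ds/dW|\le s/(\kappa d-|W|)$. Integrating gives $s\le\sigma\kappa d/(\kappa d-|W|)$, and therefore

$$
\Big|\frac{d\varphi}{dW}\Big|\le\frac{\sigma\kappa d}{(\kappa d-|W|)^2}.
$$

The angle $\arccos|\varphi^T\psi|$ starts at zero and is constant inside each layer. At an interface, the triangle inequality for rays bounds its change by the length of the path traced by $\varphi$.

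Follow the closed sequence $0,W_1,\dots,W_N,0$ by its arc length $t\in[0,T]$. Then $|W|\le\min(t,T-t)$, so

$$
\arccos|\psi_0(L)|\le2\int_0^{T/2}\frac{\sigma\kappa d\,dt}{(\kappa d-t)^2}=\frac{\sigma\tau}{1-\tau/2}.\qquad∎
$$

## Appendix B. The state at complex energy

*Proof of Lemma 2.* If $T=0$, the claim is trivial. Otherwise write $\kappa=a-ib$ with $a>0$ and $b\ge0$, and put $H=aD+W\Pi$. Then $\psi'=-iH\psi-bD\psi$, and $\psi$ never vanishes.

Expectation values, standard deviations and symmetrized covariances below refer to the normalized state. Inside a layer,

$$
\frac{d\langle H\rangle}{dx}=-2b\,\mathrm{Cov}(H,D).
$$

Since $\mathrm{sd}(\Pi)\le\frac12$ and $|W|\le T/2$, the Cauchy–Schwarz inequality gives

$$
\mathrm{Cov}(H,D)\ge\mathrm{sd}(D)\,\big[a\,\mathrm{sd}(D)-T/4\big].
$$

Consequently,

$$
a\frac{d\langle D\rangle}{dx}+W\frac{d\langle\Pi\rangle}{dx}\le0\qquad\text{wherever }\ \mathrm{sd}(D)\ge\frac{T}{4a}. \tag{B.1}
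$$

Put $q=1-|\psi_0|^2/|\psi|^2$. We use three elementary bounds:

$$
\langle D\rangle\ge dq,\qquad \mathrm{sd}(D)^2\ge(1-q)\,d\,\langle D\rangle,\qquad |\langle\Pi\rangle-c^2|\le\sqrt q . \tag{B.2}
$$

The second follows from $\langle D\rangle^2\le q\langle D^2\rangle$ and $\langle D^2\rangle\ge d\langle D\rangle$. The third holds because $\sqrt q$ is the trace distance from the initial state.

Suppose that $q\le\frac12$ on $[0,x_*]$, and let $s$ be the maximum of $\sqrt q$ on this interval. For $x\le x_*$, let $x_1$ be the last point of $[0,x]$ at which $\mathrm{sd}(D)\le T/(4a)$. It exists because $\mathrm{sd}(D)$ is continuous and starts at zero. By Eq. (B.2),

$$
\langle D\rangle(x_1)\le\frac{T^2}{8a^2d}.
$$

Integrate Eq. (B.1) from $x_1$ to $x$, and sum the term $\int W\,d(\langle\Pi\rangle-c^2)$ by parts. The moduli of the two boundary values of $W$ and of its intermediate jumps add up to at most $T$. Therefore

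$$
a\,d\,q(x)\le a\langle D\rangle(x)\le\frac{T^2}{8ad}+Ts .
$$

Taking the maximum over $x$ gives $s^2\le\tau^2/8+\tau s$, and hence

$$
s\le\tfrac12\big(1+\sqrt{3/2}\big)\tau<1.113\,\tau .
$$

For $\tau\le0.6$, this implies $q<0.446$. Since $q$ is continuous and starts at zero, it can never reach $\frac12$, so the bound holds along the whole trajectory. Thus $\psi_0\ne0$ and

$$
|r|=\sqrt{\frac{q}{1-q}}\le\frac{1.113\,\tau}{\sqrt{0.554}}\le\tfrac32\tau.\qquad∎
$$

*Proof of Lemma 3.* Let $D_\perp=\mathrm{diag}(d,d')$. The vector $(1,\rho)$ is an eigenvector exactly when

$$
\rho=-W(\kappa D_\perp)^{-1}\Gamma(\rho),\qquad \Gamma(\rho)=(c+v\cdot\rho)(v-c\rho).
$$

On the ball $|\rho|\le\frac14$,

$$
|\Gamma|\le\sigma(1+|\rho|^2)+|\rho|\le\tfrac{25}{32},\qquad \|\Gamma'\|\le1+2\sigma|\rho|\le\tfrac54 .
$$

Also $|W|/(|\kappa|d)\le\tau/2\le0.3$. The map therefore sends the ball into itself and is a contraction with constant $\frac38$.

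Its iterates starting from zero converge uniformly. They are analytic in $\kappa$ and real for real $\kappa$, so the unique fixed point has the same properties. Comparing the fixed points for $W$ and $W'$ gives

$$
|\rho(W)-\rho(W')|\le\frac{25/32}{1-3/8}\,\frac{|W-W'|}{|\kappa|d}=\frac{5\,|W-W'|}{4|\kappa|d}.\qquad∎
$$
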